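\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sparse Sets of Integers as Spectra]{Sparse Sets of Integers as Spectra: Geometry of Differences and Completeness Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of real numbers is a spectrum of a probability measure $\mu$ if the exponentials with these frequencies form an orthonormal basis of $L^2(\mu)$. Dutkay and Jorgensen asked which sets are spectra of some measure. The standard examples for singular measures are built from digit expansions, and these constructions do not apply to a set given in advance.

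In this paper, we give a sufficient condition on the position of a set of integers relative to its difference set, and use it to settle the question for two natural classes. The set of $k$-th powers is a spectrum if and only if $k\ge3$. In particular, the cubes are the frequencies of an orthonormal basis for a singular continuous measure on $[0,1]$. An infinite random set, containing each $n$ independently with nonincreasing probability $p_n$, is almost surely a spectrum if $\sum p_n^2<\infty$, and almost surely not otherwise. We also show that a singular continuous measure can have exactly one spectrum up to translation, or any prescribed finite or countable number of them.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An orthonormal basis of exponentials consists of two objects, a measure and a set of frequencies. Since the work of Fuglede \cite{Fug74}, one usually fixes the measure and searches for the frequencies. Jorgensen and Pedersen \cite{JP98} discovered that this search can succeed even for singular measures, and a large theory of Fourier series on fractals has grown from their example.

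Much less is known when the frequencies are fixed and the measure is unknown. Orthogonality then prescribes zeros of the Fourier transform, which is a linear condition and easy to satisfy. The difficulty is to obtain completeness without losing these zeros or the positivity of the measure. We will see that this is possible whenever the set of frequencies is suitably placed relative to its own differences.

\subsection{Spectral Measures and Their Spectra}

For a Borel probability measure $\mu$ on $\RR$ and $\xi\in\RR$, we write
\[
e_\xi(x)=e^{2\pi i\xi x}\qquad\mbox{and}\qquad \hat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x).
\]
A set $\Lambda\subset\RR$ is a {\em spectrum of $\mu$} if $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$, and $\mu$ is then a {\em spectral measure}. We simply call $\Lambda$ a {\em spectrum} if such a $\mu$ exists. Every translate of a spectrum of $\mu$ is again a spectrum of $\mu$.

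Since $\langle e_\xi,e_\eta\rangle_{L^2(\mu)}=\hat\mu(\eta-\xi)$, the system $E(\Lambda)$ is orthonormal if and only if $\hat\mu$ vanishes on
\[
D(\Lambda)=(\Lambda-\Lambda)\setminus\{0\}.
\]

\subsection{Construction of Spectra: Known Results and Open Questions}

A spectral measure is purely atomic, absolutely continuous, or singular continuous \cite{HLL13}. In the absolutely continuous case, Landau's theorem \cite{Lan67} forces the spectrum to have positive density. Infinite sparse spectra therefore belong to singular continuous measures.

The main source of such measures are infinite convolutions generated by Hadamard triples \cite{JP98,LW02,DHL19}. Recently, Lai, Shi, and Xie \cite{LSX26} obtained even spectral Salem measures by a Moran construction. In these works, the measure and its spectrum are assembled together, digit by digit. For self-similar measures, the spectra have been studied in great detail, see \cite{DHS09,DHL13,AFJ26}. They turn out to be abundant, and they can be arbitrarily sparse \cite{DHL13,AL23}.

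Dutkay and Jorgensen \cite{DJ15} posed the inverse question of which sets are spectra of some measure. They showed that this is equivalent to the existence of a unitary representation with a suitable wandering vector. For a concrete set, however, such a representation still has to be found. We address the following questions, which to our knowledge have been open.
\begin{itemize}
\item[(1)] Can a classical sequence, such as the squares or the cubes, be a spectrum?
\item[(2)] Can a set without arithmetic structure be a spectrum, and up to which density?
\item[(3)] Must a singular continuous spectral measure have many spectra which are not translates of each other?
\end{itemize}

\subsection{A Geometric Criterion}

Let $\Lambda\subset\ZZ$ and $\lambda\in\Lambda$. Then $\Lambda-\Lambda$ contains the reflected copy $\lambda-\Lambda$. Our condition, the {\em Isolation Property}, asks for arbitrarily large neighborhoods of points $\lambda\in\Lambda$ in which $\Lambda-\Lambda$ contains nothing else. In other words, for each finite set $F\subset\ZZ\setminus\Lambda$, infinitely many $\lambda\in\Lambda$ shall satisfy
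\[
(\lambda-F)\cap(\Lambda-\Lambda)=\emptyset.
\]
For one-point sets $F$, this is necessary for an infinite set $\Lambda$ to be a spectrum. We prove that for all finite sets $F$ it is sufficient, provided that $\Lambda$ contains no infinite arithmetic progression.

\subsection{Stepwise Approximation}

Start with a positive trigonometric polynomial as a density for which $E(\Lambda)$ is orthonormal, and let $g$ be the component of some $e_m$ orthogonal to $E(\Lambda)$. We multiply the density by $1+2t\,\mathrm{Re}(e_\lambda\bar g)$ for a large $\lambda\in\Lambda$. This creates a correlation between $e_m$ and $e_\lambda$, and so reduces the approximation error. The new Fourier coefficients vanish on $\lambda-\Lambda$ because $g$ is orthogonal to $E(\Lambda)$, and the Isolation Property ensures that no other constraint is affected. Positivity forces $t$ to be small, but the admissible step sizes are not square summable, which drives the error to zero.

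Several classical ideas enter here. The multiplication is an adaptive form of a Riesz product \cite{Zyg02}. The role of the divergent sum of squares is familiar from weak greedy algorithms \cite{Tem00}, and the use of Baire's theorem to construct thin objects in Fourier analysis follows Kaufman \cite{Kau67}. Measures whose Fourier coefficients vanish on a difference set also occur in the theory of van der Corput sets \cite{KM78}.

\subsection{Main Contributions}

The general criterion is Theorem \ref{theo:main}. It leads to answers to all three questions above. Theorem \ref{theo:powers} shows that $\{n^k:n\ge0\}$ is a spectrum exactly for $k\ge3$. Theorem \ref{theo:random} identifies $\sum p_n^2<\infty$ as the exact threshold for random sets. Theorem \ref{theo:number} provides singular continuous measures with any prescribed finite or countable number of spectra up to translation.

We do not characterize all spectra contained in $\ZZ$. The Isolation Property is not necessary in general, as Subsection \ref{subsec:JP} shows.

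\subsection{Further Directions}

Our results suggest the following problems.
\begin{itemize}
\item {\it Polynomial Sequences.} For a general integer polynomial $P$ of degree at least three, our criterion reduces the problem to counting the solutions of $P(x)+P(z)-P(y)=m$.
\item {\it Dimension.} A measure with spectrum $\{n^k:n\ge0\}$ has Hausdorff dimension at least $1/k$ by Lemma \ref{lem:measures}. We do not know whether this value is attained.
\item {\it Real Frequencies.} Our perturbations are trigonometric polynomials. Compactly supported measures for sequences such as $\{n^\alpha\}$ with non-integer $\alpha>2$ would require a different class of perturbations.
\end{itemize}

\subsection{Outline}

Section \ref{sec:geometry} introduces the Isolation Property, and Section \ref{sec:measures} the space of measures in which we work. The approximation procedure is analyzed in Section \ref{sec:approximation} and yields the main criterion in Section \ref{sec:existence}. Section \ref{sec:examples} treats perfect powers, random sets, and the number of spectra. The three more technical proofs are collected in Section \ref{sec:proofs}.

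\section{Geometry of Difference Sets}
\label{sec:geometry}

\subsection{The Isolation Property}

In order to treat several spectra of one measure simultaneously, we allow more zeros than orthogonality requires. A set $D\subset\ZZ\setminus\{0\}$ is {\em admissible} for $\Lambda\subset\ZZ$ if $D=-D$ and $D(\Lambda)\subset D$.

\begin{definition}\label{def:IP}
Let $\Lambda\subset\ZZ$, and let $D$ be admissible for $\Lambda$. The pair $(\Lambda,D)$ has the \emph{Isolation Property (IP)} if the following conditions hold.
\begin{itemize}
\item[(i)] $\Lambda$ contains no infinite arithmetic progression.
\item[(ii)] For each finite set $F\subset\ZZ\setminus\Lambda$, there are infinitely many $\lambda\in\Lambda$ with $(\lambda-F)\cap D=\emptyset$.
\end{itemize}
We say that $\Lambda$ has the IP if $(\Lambda,D(\Lambda))$ has it.
\end{definition}

Condition (ii) implies that $\Lambda$ is infinite. Since $\Lambda\ne\ZZ$ by (i), it also implies that $\ZZ\setminus D$ is infinite.

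\subsection{Basic Properties}

The points $\lambda$ in Definition \ref{def:IP} can be chosen such that $\Lambda$ has hardly any points near $\lambda$ and $-\lambda$.

\begin{lem}\label{lem:isolated}
Let $(\Lambda,D)$ have the IP, let $F\subset\ZZ\setminus\Lambda$ be finite, and let $J\in\NN$. Then infinitely many $\lambda\in\Lambda$ satisfy
\begin{itemize}
\item[(a)] $(\lambda-F)\cap D=\emptyset$,
\item[(b)] $\Lambda\cap[\lambda-J,\lambda+J]=\{\lambda\}$,
\item[(c)] $\#(\Lambda\cap[-\lambda-J,-\lambda+J])\le1$.
\end{itemize}
\end{lem}

\begin{proof}
For $j\ne0$ we have $\Lambda-j\not\subset\Lambda$, since otherwise $\Lambda$ would contain an infinite progression. Hence, for $0<|j|\le J$, we can choose $a_j\in\Lambda$ with $a_j-j\notin\Lambda$.

If $j-\Lambda\subset\Lambda$ and $j'-\Lambda\subset\Lambda$, then $\Lambda+(j-j')\subset\Lambda$, so $j=j'$. Hence, for all $|j|\le J$ with at most one exception, we can choose $b_j\in\Lambda$ with $j-b_j\notin\Lambda$.

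Apply Definition \ref{def:IP}(ii) to the set consisting of $F$ and all the points $a_j-j$ and $j-b_j$. The resulting $\lambda$ satisfy (a). If $\lambda+j\in\Lambda$ with $0<|j|\le J$, then
\[
0\ne\lambda-(a_j-j)=(\lambda+j)-a_j\in\Lambda-\Lambda,
\]
contrary to the choice of $\lambda$. This proves (b). If $j-\lambda\in\Lambda$ for a non-exceptional $|j|\le J$, then
\[
0\ne\lambda-(j-b_j)=b_j-(j-\lambda)\in\Lambda-\Lambda,
\]
which is again impossible. This proves (c).
\end{proof}

\section{A Suitable Class of Measures}
\label{sec:measures}

\subsection{The Space $\cK(D)$}

Let $\TT=\RR/\ZZ$, and let $D$ be admissible for an infinite set $\Lambda\subset\ZZ$.

\begin{definition}
We denote by $\cK(D)$ the set of Borel probability measures $\mu$ on $\TT$ with $\hat\mu(n)=0$ for all $n\in D$. We denote by $\cP(D)$ the set of strictly positive trigonometric polynomials $f$ with $f\,dx\in\cK(D)$, and identify $f$ with $f\,dx$.
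\end{definition}

We equip $\cK(D)$ with the weak-$*$ topology, that is, the topology of convergence of each Fourier coefficient. It is a compact metrizable space and contains Lebesgue measure. A subset is {\em residual} if it contains a countable intersection of dense open sets. By Baire's theorem, residual sets are dense.

\begin{lem}\label{lem:measures}
The following statements hold.
\begin{itemize}
\item[(i)] $\cP(D)$ is dense in $\cK(D)$.
\item[(ii)] For $\mu\in\cK(D)$ and every arc $I$ of length $1/(3R)$, $R\ge1$,
\[
\mu(I)\cdot\#(\Lambda\cap[-R,R])\le4.
\]
In particular, $\mu$ has no atoms.
\end{itemize}
\end{lem}

\begin{proof}
(i). If $F_N$ is the Fej\'er kernel, then $(1-\frac1N)\,\mu*F_N+\frac1N$ belongs to $\cP(D)$ and converges to $\mu$.

(ii). This argument is well known, see for instance \cite{Shi21}. Let $x_0$ be the center of $I$. For $|\lambda|\le R$ and $x\in I$ we have $\mathrm{Re}\,e_\lambda(x-x_0)\ge\frac12$, and so $|\langle\chi_I,e_\lambda\rangle|\ge\mu(I)/2$. Since $E(\Lambda)$ is orthonormal in $L^2(\mu)$, Bessel's inequality gives
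\[
\tfrac14\,\mu(I)^2\cdot\#(\Lambda\cap[-R,R])\le\mu(I).
\]
As $\Lambda$ is infinite, letting $R\to\infty$ excludes atoms.
\end{proof}

\subsection{Real Zeros of the Fourier Transform}

By Lemma \ref{lem:measures}(ii), we may regard each $\mu\in\cK(D)$ as a measure on $[0,1]\subset\RR$, without changing $L^2(\mu)$. Then $\hat\mu(\xi)$ is defined for all real $\xi$. The next result says that typically there are no zeros besides the prescribed ones. It is proved in Subsection \ref{subsec:proofzeros}.

\begin{prop}\label{prop:zeros}
If $\ZZ\setminus D$ is infinite, then the measures $\mu\in\cK(D)$ with
\[
\{\xi\in\RR:\hat\mu(\xi)=0\}=D
\]
form a residual subset of $\cK(D)$.
\end{prop}

\section{Approximation Properties of Orthogonal Exponentials}
\label{sec:approximation}

Throughout this section, $(\Lambda,D)$ has the IP and $m\in\ZZ$ is fixed.

\subsection{The Defect}

For $\mu\in\cK(D)$, we define the {\em defect}
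\[
r_m(\mu)=1-\sum_{\nu\in\Lambda}|\hat\mu(\nu-m)|^2\in[0,1].
\]
It is the squared distance in $L^2(\mu)$ from $e_m$ to the closed span of $E(\Lambda)$. Being an infimum of continuous functions, $r_m$ is upper semicontinuous on $\cK(D)$. For $f\in\cP(D)$, we also need the finite quantity
\[
\ell_m(f)=1+\sum_{\nu\in\Lambda}|\hat f(\nu-m)|,
\]
which will control the step size. One step of our procedure is described by the following lemma, whose proof is given in Subsection \ref{subsec:proofstep}.

\begin{lem}\label{lem:step}
For every $f\in\cP(D)$ and $N\in\NN$, there exists $\tilde f\in\cP(D)$ with the same Fourier coefficients as $f$ on $[-N,N]$ such that
\[
r_m(\tilde f)\le r_m(f)-\frac{r_m(f)^2}{16\,\ell_m(f)^2}
\qquad\mbox{and}\qquad
\ell_m(\tilde f)^2\le\ell_m(f)^2+2.
\]
\end{lem}

\subsection{The Approximation Theorem}

Iterating this step makes the defect arbitrarily small, while the low Fourier coefficients stay fixed.

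\begin{theorem}\label{theo:approx}
For every $\epsilon>0$, the set
\[
U_{m,\epsilon}=\{\mu\in\cK(D):r_m(\mu)<\epsilon\}
\]
is open and dense in $\cK(D)$.
\end{theorem}

\begin{proof}
The set is open by upper semicontinuity. By Lemma \ref{lem:measures}(i), it suffices to find, for given $f_0\in\cP(D)$ and $N\in\NN$, an element of $U_{m,\epsilon}$ with the same Fourier coefficients as $f_0$ on $[-N,N]$.

Let $f_{j+1}$ be obtained from $f_j$ by Lemma \ref{lem:step}. All $f_j$ have the required coefficients, and $\ell_m(f_j)^2\le\ell_m(f_0)^2+2j$. If $r_m(f_j)\ge\epsilon$ for all $j$, then
\[
1\ge\sum_{j=0}^\infty\big(r_m(f_j)-r_m(f_{j+1})\big)
\ge\frac{\epsilon^2}{16}\sum_{j=0}^\infty\frac1{\ell_m(f_0)^2+2j}=\infty.
\]
Hence some $f_j$ belongs to $U_{m,\epsilon}$.
\end{proof}

\section{Conditions for the Existence of Spectral Measures}
\label{sec:existence}

We can now relate the geometry of $\Lambda-\Lambda$ to the existence of a measure with spectrum $\Lambda$.

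\begin{theorem}\label{theo:main}
Let $\Lambda\subset\ZZ$ be infinite.
\begin{itemize}
\item[(i)] If $\Lambda$ is a spectrum of a Borel probability measure on $\RR$, then for each $m\in\ZZ\setminus\Lambda$ there are infinitely many $\lambda\in\Lambda$ with $\lambda-m\notin\Lambda-\Lambda$.
\item[(ii)] If $(\Lambda,D)$ has the IP, then there is a residual set of measures $\mu\in\cK(D)$ such that $\Lambda$ is a spectrum of $\mu$, the measure $\mu$ is singular continuous with support $[0,1]$, and the set of real zeros of $\hat\mu$ is $D$.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Let $\mu$ have spectrum $\Lambda$, and expand
\[
e_m=\sum_{\lambda\in\Lambda}\hat\mu(\lambda-m)\,e_\lambda\quad\mbox{in }L^2(\mu).
\]
Since $m\notin\Lambda$, the coefficient vanishes whenever $\lambda-m\in\Lambda-\Lambda$. If this happened for all but finitely many $\lambda$, a nonzero trigonometric polynomial would vanish $\mu$-almost everywhere. Then $\mu$ would be carried by finitely many cosets of $\ZZ$, and $E(\Lambda)$ would span a finite-dimensional space. This is impossible for an infinite orthonormal system.

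(ii). By Theorem \ref{theo:approx}, the set $\bigcap_{m\in\ZZ}\bigcap_{j\in\NN}U_{m,1/j}$ is residual. For $\mu$ in this set, the closed span of the orthonormal system $E(\Lambda)$ contains all trigonometric polynomials, so $\Lambda$ is a spectrum of $\mu$. For each nonempty open arc $I$, the set $\{\mu:\mu(I)>0\}$ is open and contains $\cP(D)$. Using the arcs with rational endpoints, we see that full support is a residual property as well. The claim about the zeros is Proposition \ref{prop:zeros}, and continuity follows from Lemma \ref{lem:measures}(ii).

It remains to show that every $\mu\in\cK(D)$ with spectrum $\Lambda$ is singular. This is the simplest case of the density arguments in \cite{Lan67,RS95}, see also \cite{HLL13}. Write $\mu=\varphi\,dx+\mu_s$ with $\mu_s$ singular, and suppose that $\varphi\ne0$. Choose $\delta>0$ and a Borel set $A$ of positive Lebesgue measure with $\mu_s(A)=0$ and $\delta\le\varphi<\infty$ on $A$. The functions $h_n=e_n\chi_A/\varphi$, $n\in\ZZ$, satisfy $\langle h_n,e_\lambda\rangle_{L^2(\mu)}=\hat\chi_A(\lambda-n)$. Hence
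\[
0<\int_A\frac{dx}{\varphi}=\|h_n\|_{L^2(\mu)}^2
=\sum_{\lambda\in\Lambda}|\hat\chi_A(\lambda-n)|^2
\le\sum_{|j|\ge\dist(n,\Lambda)}|\hat\chi_A(j)|^2.
\]
By Lemma \ref{lem:isolated}(b), $\dist(n,\Lambda)$ is unbounded. The right-hand side can therefore be made arbitrarily small, a contradiction.
\end{proof}

\section{Analysis of Various Classes of Frequency Sets}
\label{sec:examples}

\subsection{Perfect Powers}

For $k\in\NN$, let $\Lambda^{(k)}=\{n^k:n=0,1,2,\dots\}$. For these sets, the IP is a Diophantine statement. It follows from the next estimate, which we prove in Subsection \ref{subsec:proofpowers}.

\begin{lem}\label{lem:powers}
Let $k\ge3$ and $m\in\ZZ\setminus\Lambda^{(k)}$. Then the number of integers $1\le x\le X$ for which
\begin{equation}\label{eq:dioph}
x^k-m=y^k-z^k
\end{equation}
has a solution in integers $y,z\ge0$ is $O_{k,m}(X^{0.996})$.
\end{lem}

\begin{theorem}\label{theo:powers}
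The set $\Lambda^{(k)}$ is a spectrum if and only if $k\ge3$. In this case, it is a spectrum of a singular continuous measure with support $[0,1]$, whose Fourier transform vanishes on $\RR$ exactly at the nonzero differences of elements of $\Lambda^{(k)}$.
\end{theorem}

\begin{proof}
For $k=1$ the difference set is $\ZZ$, so the condition in Theorem \ref{theo:main}(i) fails for $m=-1$. For $k=2$ the difference set consists of all integers not congruent to $2$ modulo $4$. Since $x^2-5$ is always congruent to $0$ or $3$ modulo $4$, the condition fails for $m=5$.

Let $k\ge3$. The gaps of $\Lambda^{(k)}$ tend to infinity, so it contains no infinite progression. If $F\subset\ZZ\setminus\Lambda^{(k)}$ is finite, then Lemma \ref{lem:powers} shows that $x^k-F$ misses the difference set for all but $o(X)$ integers $x\le X$. Thus $\Lambda^{(k)}$ has the IP, and Theorem \ref{theo:main}(ii) applies.
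\end{proof}

\subsection{Random Sets}

The transition between squares and cubes also occurs for sets without any arithmetic structure. There we can locate it exactly.

\begin{theorem}\label{theo:random}
Let $(p_n)_{n\ge1}$ be a nonincreasing sequence in $[0,1]$ with $\sum p_n=\infty$. Let $\Lambda\subset\NN$ contain each $n$ independently with probability $p_n$.
\begin{itemize}
\item[(i)] If $\sum p_n^2<\infty$, then almost surely $\Lambda$ is a spectrum of a singular continuous measure with support $[0,1]$.
\item[(ii)] If $\sum p_n^2=\infty$, then almost surely $\Lambda$ is not a spectrum of any Borel probability measure on $\RR$.
\end{itemize}
\end{theorem}

\begin{proof}
By the Borel--Cantelli lemma, $\Lambda$ is almost surely infinite.

(i). We verify the IP. For each $d\ge1$ we have $\sum_np_np_{n+d}<\infty$. So almost surely each $d$ occurs only finitely often as a difference, and $\Lambda$ contains no infinite progression.

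Fix $M\in\NN$. For $n>M$, let $B_n$ be the event that, for some $|m|\le M$, either $2n-m\in\Lambda$, or $n-m=a-b$ with $a,b\in\Lambda\setminus\{n\}$. This event is independent of $\{n\in\Lambda\}$. By the Cauchy--Schwarz inequality,
\[
\PP(B_n)\le\sum_{|m|\le M}\Big(p_{2n-m}+\sum_{b\ge1}p_b\,p_{b+n-m}\Big)\longrightarrow0\qquad(n\to\infty).
\]
Call $n$ {\em good} if $n\in\Lambda$ and $B_n$ fails. Let $n$ be good, let $|m|\le M$, and suppose that $n-m=a-b$ with $a,b\in\Lambda$. Then $a=n$ or $b=n$. The second case would give $2n-m=a\in\Lambda$, so $a=n$ and $m=b\in\Lambda$. Hence $n-F$ misses $\Lambda-\Lambda$ for every set of integers $F\subset[-M,M]\setminus\Lambda$.

It remains to show that almost surely there are infinitely many good $n$. Given $n_0>M$ and $\delta>0$, choose a finite set $I$ of integers larger than $n_0$ such that
\[
\PP(B_n)\le\delta\ \mbox{ for }n\in I\qquad\mbox{and}\qquad\sigma:=\sum_{n\in I}p_n\ge1/\delta.
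\]
Let $W=\#(\Lambda\cap I)$, and let $W'$ be the number of $n\in\Lambda\cap I$ for which $B_n$ occurs. The inequalities of Chebyshev and Markov give
\[
\PP(W\le\sigma/2)\le4/\sigma\le4\delta\qquad\mbox{and}\qquad\PP(W'\ge\sigma/2)\le2\delta.
\]
So a good $n>n_0$ exists with probability at least $1-6\delta$. Since $\delta$, $n_0$, and $M$ are arbitrary, $\Lambda$ has the IP almost surely. Now apply Theorem \ref{theo:main}(ii).

(ii). For $d\ge1$, monotonicity gives $\sum_np_np_{n+d}\ge\sum_np_{n+d}^2=\infty$. The events $\{n,n+d\in\Lambda\}$ with $\lfloor n/d\rfloor$ even are independent, and so are those with $\lfloor n/d\rfloor$ odd. For one of the two families the probabilities have infinite sum, so $d\in\Lambda-\Lambda$ almost surely. Thus $\Lambda-\Lambda=\ZZ$ almost surely, and the condition in Theorem \ref{theo:main}(i) fails for $m=-1$.
\end{proof}

For $p_n=n^{s-1}$ with $0<s\le1$, the set $\Lambda\cap[1,R]$ has about $R^s/s$ elements, and $\Lambda$ is almost surely a spectrum exactly when $s<1/2$. With $s=1/k$, this agrees with Theorem \ref{theo:powers}.

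\subsection{Measures with a Prescribed Number of Spectra}

Theorem \ref{theo:main}(ii) determines all real zeros of $\hat\mu$. For suitable $D$, this allows us to list all spectra of $\mu$.

\begin{theorem}\label{theo:number}
For each $N\in\{1,2,\dots\}\cup\{\aleph_0\}$, there is a singular continuous probability measure with support $[0,1]$ which has exactly $N$ spectra in $\RR$ up to translation.
\end{theorem}

\begin{proof}
Partition $\NN$ into $N$ infinite sets $I_j$, and put
\[
\Lambda_j=\{\pm10^a:a\in I_j\},\qquad D=\bigcup_jD(\Lambda_j).
\]
The elements of $D$ are the sums $u+v$, where $u$ and $v$ lie in the same $\Lambda_j$ and $u\ne-v$. We will use the following fact: if at most nine signed powers of $10$ have sum zero, then they cancel in pairs. Indeed, the coefficient of the smallest power involved is divisible by $10$ and hence zero, and we can continue by induction.

We first show that each pair $(\Lambda_j,D)$ has the IP. Condition (i) is clear. Let $m\notin\Lambda_j$, let $\lambda\in\Lambda_j$ with $\lambda>10|m|$, and suppose that $\lambda-m=u+v$ with $u,v\in\Lambda_i$ and $|u|\ge|v|$. Then $0.9\lambda<u+v<1.1\lambda$. If $|u|\le\lambda/10$, the sum is too small. If $|u|\ge10\lambda$, it is zero or has modulus at least $9\lambda$. If $u=-\lambda$, it is not positive. Hence $u=\lambda$. This gives $i=j$ and $m=-v\in\Lambda_j$, a contradiction, and condition (ii) follows.

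A countable intersection of residual sets is residual. So Theorem \ref{theo:main}(ii) provides a singular continuous $\mu$ with support $[0,1]$ such that every $\Lambda_j$ is a spectrum of $\mu$ and the real zero set of $\hat\mu$ is $D$. The sets $D(\Lambda_j)$ are pairwise disjoint, so no two of the $\Lambda_j$ are translates of each other.

Now let $\Lambda'\subset\RR$ be any spectrum of $\mu$, translated so that $0\in\Lambda'$. Then $\Lambda'$ is infinite and $D(\Lambda')\subset D$. Each nonzero element of $\Lambda'$ has the form $u+v$ as above, with a unique unordered pair $\{u,v\}$. For two distinct such elements we have
\[
(u+v)-(u'+v')-(u''+v'')=0
\]
with some $u''+v''\in D$. The six terms cancel in pairs, and no cancellation occurs inside a bracket. Hence exactly one pair joins any two of the brackets. In particular, $\{u,v\}$ and $\{u',v'\}$ intersect.

An infinite family of pairwise intersecting sets of size at most two has a common element. Indeed, some $u$ lies in infinitely many of them, and a set of size at most two which avoids $u$ cannot meet all of these. If $u\in\Lambda_j$ is the common element in our situation, then $\Lambda'\subset u+\Lambda_j$. Both sets are spectra of $\mu$, so they are equal.
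\end{proof}

\subsection{Discussion of the J{\o}rgensen--Pedersen Spectrum}
\label{subsec:JP}

Let $\Lambda$ be the set of nonnegative integers whose digits in base $4$ are $0$ or $1$. It is a spectrum by \cite{JP98}, but it does not have the IP. To see this, take $F=\{2,3\}$. Each $\lambda\in\Lambda$ equals $4\lambda'$ or $4\lambda'+1$ with $\lambda'\in\Lambda$, and
\[
4\lambda'-3=(4\lambda'+1)-4\in D(\Lambda),\qquad
(4\lambda'+1)-2=4\lambda'-1\in D(\Lambda).
\]
Thus our criterion and the digit constructions produce spectra for different reasons. A characterization of all spectra in $\ZZ$ would have to cover both.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:zeros}}
\label{subsec:proofzeros}

For $R\in\NN$, let $V_R$ be the set of $\mu\in\cK(D)$ such that the zeros of $\hat\mu$ in $[-R,R]$ are exactly the points of $D\cap[-R,R]$, and $\hat\mu'\ne0$ at each of them. It suffices to prove that $V_R$ is open and dense.

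{\it Openness.} Let $\mu_n\to\mu\in V_R$ in $\cK(D)$. Since $\mu$ has no atom at $0$, the convergence also holds for the corresponding measures on $[0,1]$. Hence $\hat\mu_n\to\hat\mu$ and $\hat\mu_n'\to\hat\mu'$ uniformly on compact sets.

Let $\xi_0\in D\cap[-R,R]$ and $a=\hat\mu'(\xi_0)$. There is an open interval around $\xi_0$ on which $\mathrm{Re}(\bar a\,\hat\mu_n')>0$ for all large $n$. On this interval, $\xi_0$ is the only zero of $\hat\mu_n$, and it is simple. On the rest of $[-R,R]$, outside these finitely many intervals, $|\hat\mu|$ has a positive minimum. Thus $\mu_n\in V_R$ for large $n$.

{\it Density.} By Lemma \ref{lem:measures}(i), it suffices to approximate $f\in\cP(D)$. After adding a small real trigonometric polynomial with frequencies outside $D\cup\{0\}$, we may assume that $\hat f(n)\ne0$ for all integers $n\in[-R,R]\setminus D$. Choose an integer $N>R$ with $N\notin D$. For small $w\in\CC$, we have
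\[
f_w=f+we_N+\bar we_{-N}\in\cP(D).
\]
Let $\Omega=[-R,R]\setminus(\ZZ\setminus D)$, and note that $0\notin\Omega$. Integrating over $[0,1]$, we obtain for $\xi\in\Omega$
\[
\hat f_w(\xi)=\frac{1-e^{-2\pi i\xi}}{2\pi i}\,\rho_w(\xi),
\]
where
\[
\rho_w(\xi)=\sum_{n\in\ZZ\setminus D}\frac{\hat f(n)}{\xi-n}
+\frac{2\xi\,\mathrm{Re}\,w+2iN\,\mathrm{Im}\,w}{\xi^2-N^2}.
\]
For each $\xi\in\Omega$, exactly one $w=w(\xi)$ satisfies $\rho_w(\xi)=0$, and $w(\xi)$ depends smoothly on $\xi$. The set $w(\Omega)\subset\CC$ therefore has planar measure zero.

Choose an arbitrarily small $w$ outside this set. Then the zeros of $\hat f_w$ in $\Omega$ are those of $1-e^{-2\pi i\xi}$, that is, the points of $D\cap[-R,R]$, and they are simple. At the remaining points $n$ of $[-R,R]$ we have $\hat f_w(n)=\hat f(n)\ne0$. Hence $f_w\in V_R$. \qed

\subsection{Proof of Lemma \ref{lem:step}}
\label{subsec:proofstep}

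Write $r=r_m(f)$ and $\ell=\ell_m(f)$. If $r=0$, we take $\tilde f=f$. Assume that $r>0$, and consider the trigonometric polynomial
\[
g=e_m-\sum_{\nu\in\Lambda}\hat f(\nu-m)\,e_\nu.
\]
It is the component of $e_m$ orthogonal to $E(\Lambda)$ in $L^2(f\,dx)$. So $\int|g|^2f\,dx=r\le1$, and clearly $\|g\|_\infty\le\ell$. The trigonometric polynomial $h=gf$ has the Fourier coefficients $\hat h(n)=\langle g,e_n\rangle_{L^2(f\,dx)}$, and therefore
\begin{equation}\label{eq:h}
\hat h=0\ \mbox{ on }\Lambda,\qquad\hat h(m)=r,\qquad|\hat h(n)|\le1\ \mbox{ for all }n\in\ZZ.
\end{equation}
In particular, $S=\{n\in\ZZ:\hat h(n)\ne0\}$ is a finite subset of $\ZZ\setminus\Lambda$ containing $m$.

Choose $J\in\NN$ larger than $N$, than the degree of $f$, and than $2\max_{s\in S}|s|$. By Lemma \ref{lem:isolated} with $F=S$, there is $\lambda\in\Lambda$ with $|\lambda|>2J$ which satisfies (a)--(c). We define
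\[
t=\frac1{4\ell},\qquad
\tilde f=f\cdot\big(1+t\,e_\lambda\bar g+t\,e_{-\lambda}g\big).
\]
Then $\tilde f\ge f/2>0$, and for $n\in\ZZ$,
\begin{equation}\label{eq:coeff}
\hat{\tilde f}(n)=\hat f(n)+t\,\overline{\hat h(\lambda-n)}+t\,\hat h(\lambda+n).
\end{equation}
The three terms are supported in the pairwise disjoint sets $[-J,J]$, $\lambda-S$, and $S-\lambda$. So $\tilde f$ and $f$ have the same coefficients on $[-J,J]$, and in particular $\int\tilde f\,dx=1$. By (a) and the symmetry of $D$, the last two sets miss $D$. Hence $\tilde f\in\cP(D)$.

We now evaluate \eqref{eq:coeff} at $n=\nu-m$ for $\nu\in\Lambda$. The first term reproduces the old coefficients. The second term can be nonzero only if $\nu=\lambda+m-s$ for some $s\in S$. By (b) this forces $\nu=\lambda$, and then the term equals $tr$ by \eqref{eq:h}. The third term can be nonzero only if $\nu=-\lambda+m+s$ for some $s\in S$. By (c) this happens for at most one $\nu$, and by \eqref{eq:h} the term has modulus at most $t$.

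Since the three supports are disjoint, we conclude that
\[
r_m(\tilde f)\le r-t^2r^2=r-\frac{r^2}{16\ell^2}
\qquad\mbox{and}\qquad
\ell_m(\tilde f)\le\ell+2t=\ell+\frac1{2\ell}.
\]
As $\ell\ge1$, the second inequality implies $\ell_m(\tilde f)^2\le\ell^2+2$. \qed

\subsection{Proof of Lemma \ref{lem:powers}}
\label{subsec:proofpowers}

We use the following published results.
\begin{itemize}
\item[(A)] (Heath-Brown \cite{HB09}.) Let $k\ge3$, $\theta>9/10$, and $N\in\NN$, and fix a choice of signs. The equation $x_1^k\pm x_2^k\pm x_3^k=N$ has $O_{k,\theta,N}(B^\theta)$ integer solutions with $\max|x_i|\le B$ in which none of the three signed terms equals $N$.
\item[(B)] (Bombieri and Pila \cite{BP89}.) An absolutely irreducible plane curve of degree $k\ge2$ has $O_{k,\epsilon}(Y^{1/k+\epsilon})$ integer points in a square of side $Y\ge1$. The constant does not depend on the curve.
\item[(C)] (The large sieve, see \cite[Ch.~7]{IK04}.) Let $Q\ge2$. Suppose that a set of integers in $[0,T]$ avoids $\omega(p)$ residue classes modulo $p$ for each prime $p\le Q$. Then it has at most $(T+1+Q^2)/\sum_{p\le Q}\omega(p)p^{-1}$ elements.
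\item[(D)] (Hasse's bound, see \cite[Ch.~11]{IK04}.) If $p>3$ is prime and $G$ is a cubic polynomial without repeated roots modulo $p$, then $\big|\sum_{x\bmod p}\big(\frac{G(x)}p\big)\big|\le2\sqrt p$.
\end{itemize}

Let $X$ be large and $\epsilon>0$ small. Implied constants may depend on $k$, $m$, and $\epsilon$. Note that $m\ne0$. We discard the finitely many $x$ with $x^k\le|m|$. For the others, a solution of \eqref{eq:dioph} has $d:=y-z\ge1$ and
\begin{equation}\label{eq:d}
d\,y^{k-1}\le y^k-z^k\le2X^k.
\end{equation}
We distinguish three cases.

{\it Case 1: $y\le X^{11/10}$.} We have $x^k-y^k+z^k=m$ with all variables at most $X^{11/10}$. Neither $x^k$ nor $z^k$ equals $m$, since $m\notin\Lambda^{(k)}$. Also $-y^k\ne m$, since $x^k+z^k>0$. After multiplying the equation by $-1$ if $m<0$, we can apply (A) with $\theta=0.905$. This case contributes $O(X^{0.9955})$.

{\it Case 2: $y>X^{11/10}$ and $k\ge4$.} Let $Y<y\le2Y$, where $Y=2^iX^{11/10}$ and $i\ge0$. By \eqref{eq:d}, there are at most $2X^kY^{1-k}$ possible values of $d$. For fixed $d$, the point $(x,y)$ lies on the curve
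\[
x^k=q(y),\qquad q(y)=y^k-(y-d)^k+m.
\]
The degree of $q$ is $k-1$, so $q$ is not a $p$-th power in $\CC(y)$ for any prime $p$ dividing $k$. Hence $x^k-q(y)$ is absolutely irreducible, and its degree is $k$. By (B), this case contributes
\[
O\Big(\sum_{i\ge0}X^k\,(2^iX^{11/10})^{1-k+1/k+\epsilon}\Big)
=O\big(X^{1.1-0.1k+1.1/k+1.1\epsilon}\big).
\]
For $k\ge4$, this is $O(X^{0.975+1.1\epsilon})$.

{\it Case 3: $y>X^{11/10}$ and $k=3$.} Here we combine a congruence with a sieve for squares, in the spirit of Hooley \cite{Hoo63}. By \eqref{eq:d}, we have $d\le2X^{4/5}$. From
\[
4(y^3-z^3)=d\,\big(3(y+z)^2+d^2\big)
\]
and $d\mid y^3-z^3$, we see that
\[
x^3\equiv m\pmod d\qquad\mbox{and}\qquad
G_d(x):=3d\,(4x^3-4m-d^3)=\big(3d(y+z)\big)^2.
\]
At most one $d$ satisfies $4m+d^3=0$. For this $d$, the number $3dx$ must be a square, which leaves $O(X^{1/2})$ values of $x$.

Fix any other $d$. The polynomial $x^3-m$ has nonzero discriminant. By Hensel's lemma, its number of roots modulo a prime power $p^e$ is bounded in terms of $m$, and is at most $3$ if $p\nmid3m$. Hence it has $O(d^\epsilon)$ roots $0\le\rho<d$ modulo $d$. Fix one of them, and write
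\[
x=\rho+d\tau,\qquad0\le\tau\le T:=X/d.
\]

Let $p>60$ be a prime not dividing $6d(4m+d^3)$. Then $G_d(\rho+d\tau)$ is a cubic in $\tau$ without repeated roots modulo $p$. By (D), it is a quadratic nonresidue for at least
\[
\tfrac12(p-3-2\sqrt p)\ge p/3
\]
residue classes of $\tau$, and all these classes are excluded. Only $O(\log X)$ primes divide $6d(4m+d^3)$, while $T\ge X^{1/5}/2$. So the number of usable primes $p\le T^{1/2}$ is at least a constant multiple of $T^{1/2}/\log X$. By (C) with $Q=T^{1/2}$, there are $O(T^{1/2}\log X)$ possible values of $\tau$. Altogether, this case contributes
\[
O\Big(X^{1/2}+\sum_{d\le2X^{4/5}}d^\epsilon\,(X/d)^{1/2}\log X\Big)=O\big(X^{9/10+2\epsilon}\big).
\]

For small $\epsilon$, all three contributions are $O(X^{0.996})$, and the lemma is proved. \qed

\end{document}
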